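\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}

\newcommand\introsubsec[1]{\smallskip\noindent\textbullet~\textbf{#1.}~}
\newcommand\subsubsec[1]{\smallskip\noindent\textbullet~\emph{#1.}~}

\def\pa{\partial}
\def\bp{{\bar\partial}}
\def\ve{\varepsilon}
\def\ee{\mathrm{e}}
\def\dd{\mathrm{d}}
\def\Im{\mathrm{Im}}
\def\ba{{\boldsymbol\alpha}}
\def\bb{{\boldsymbol\beta}}
\def\bs{{\boldsymbol\sigma}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\C{\mathbb{C}}
\def\E{\mathbf{E}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]

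\theoremstyle{definition}
\newtheorem*{eg*}{Example}
\newtheorem*{def*}{Definition}

\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\begin{document}
\title[Ward identity on a compact Riemann surface]{A short proof of the Ward identity on a compact Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ward identity of Kang and Makarov for the Gaussian free field with a background charge, in every genus and for the whole extended OPE family.
For the empty string the identity is a residue computation.
We show that this case, taken for all background charges, yields the general one by differentiation.
As an application, the same argument gives the Eguchi--Ooguri equations on a torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In the conformal field theory of Belavin, Polyakov, and Zamolodchikov \cite{BPZ84}, inserting the Virasoro field into a correlation function amounts to an infinitesimal change of coordinates.
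Eguchi and Ooguri \cite{EO87} carried this principle over to surfaces of higher genus.
Kang and Makarov made it a theorem about the Gaussian free field, first in a simply connected domain \cite{KM13} and then on a compact Riemann surface with a background charge \cite{KM17}.
Their method has since been applied to Schramm--Loewner evolution in several geometries \cite{ABK24,BKT18,KM21}.
Ward identities are also known in other frameworks, e.g.\ for vertex operator algebras \cite{TW19}, Liouville theory \cite{Oikarinen21,WX26}, and prefactorization algebras \cite{Moriwaki26}.

The goal of this paper is a simpler proof of the main theorem of \cite{KM17}, the Ward identity with puncture operators.
We use the definitions of \cite{KM13,KM17} but none of their results.
Apart from calculus, the proof relies on uniformization, the Gauss--Bonnet formula, the existence of Green's function, Wick's formula, and the residue theorem.

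\introsubsec{Ward identity for the extended OPE family}
Let $M$ be a compact Riemann surface with Euler characteristic $\chi$, let $b\in\C$, and let $\bb=\sum\beta_k\cdot q_k$ be a background charge, that is, a divisor with $\sum\beta_k=b\chi$.
The points $q_k$ are the \emph{punctures}.
These data determine a modification $\Phi_\bb$ of the Gaussian free field, its Virasoro field $T_\bb$ of central charge $c=1-12b^2$, and a non-random differential $\PP_\bb$ of the punctures, the \emph{puncture operator}.
The \emph{extended OPE family} $\FF_\bb$ is generated from $\Phi_\bb$ and its exponentials by differentiation and operator product expansion (OPE), including expansion at the punctures.
Section~\ref{s: fields} contains the definitions.
For a meromorphic vector field $v$ with poles $\xi_k$, the \emph{Ward functional} is
$$W_v^+=-\frac1{2\pi i}\sum_k\oint_{(\xi_k)}vT_\bb .$$
The integrals are computed in a projective atlas (one with M\"obius transition maps), such as the one given by uniformization.

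\begin{mainthm}[{\cite[Theorem~C]{KM17}}]\label{main: Ward}
Let $\XX$ be any string of fields in $\FF_\bb$, and let $v$ be a meromorphic vector field with no pole at a puncture or at a node of $\XX$. Then
$$\E\,W_v^+\XX=\PP_\bb^{-1}\LL_v^+\big(\PP_\bb\,\E\,\XX\big),$$
where $\LL_v^+$ is the $\C$-linear part of the Lie derivative, acting on all nodes and punctures.
\end{mainthm}

The condition on the poles and the choice of atlas are implicit in the statement in \cite{KM17}.
The first is needed to define $\LL_v^+$.
The second cannot be dropped when $c\ne0$; see the remark after Lemma~\ref{lem: gas}.

\introsubsec{Method of proof}
The proof in \cite[Section~9]{KM17} has five ingredients:
\begin{enumerate}
\item the OPE of the stress tensor with $\Phi_\bb$;
\item the theory of stress tensors from \cite{KM13}, which turns this OPE into a residue formula for $\LL_v^+$ and shows that the formula survives OPE multiplication;
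\item the residue theorem;
\item the residue of $v\,\E\,T_\bb$ at a puncture, found from Knizhnik--Zamolodchikov equations;
\item a separate induction for the fields rooted at the punctures.
\end{enumerate}
Items (3) and (4) settle the case $\XX=1$.
Our observation is that this case already contains the theorem.
Inserting an exponential only changes the background charge, so the case $\XX=1$ covers all exponentials.
After division by an explicit function of the coordinates, the exponentials form a smooth generating function whose derivatives span a space containing $\FF_\bb$ (Lemma~\ref{lem: jets}).
A Lie derivative moves the charts and keeps the coordinates fixed, so it commutes with both the division and the differentiation.

Thus (1), (2), and (5) are replaced by one application of the formulas of Leibniz and Taylor, in which neither $T_\bb$ nor $v$ appears.
Item (4) is read off from two terms of a Laurent series (Lemma~\ref{lem: gas}).
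All genera are treated at once, and so are nodes and punctures.

The individual tools are not new.
Lemma~\ref{lem: gas} is in substance the lemma of \cite[Subsection~9.3]{KM17}, and the computation goes back to the stress tensor method in the physics literature \cite{EO87b,VV87}.
Normal ordering in a chart and the use of exponentials as generating functions are standard in string theory \cite{Polchinski}; for generating functions of free boson correlations in the algebraic setting, see \cite{MT02,Tuite20}.
For vertex fields in a simply connected domain, Ward identities were carried through the rooting limit in \cite{KM12,KT13}.
What we add is the reduction of the whole of Theorem~\ref{main: Ward} to the empty string.

\introsubsec{Eguchi--Ooguri equations}
The reduction applies equally to the modular derivative on the torus $\C/(\Z+\tau\Z)$.
Let $\zeta$ be the Weierstrass $\zeta$-function and put
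$$v_\xi(z)=\zeta(\xi-z)+2\eta_1z,\qquad \eta_1=\zeta(1/2),\qquad A_\bb=T_\bb-\E\,T_\bb .$$
We work in the flat coordinate and hold lifts of the nodes and punctures to $\C$ fixed when $\tau$ varies.

\begin{mainthm}[{\cite[Subsections~10.1 and 10.2]{KM17}}]\label{main: EO}
For every string $\XX$ in $\FF_\bb$ and every $\xi$ on the torus other than the nodes and punctures,
$$\E\,A_\bb(\xi)\XX=\big(\LL_{v_\xi}^++2\pi i\,\pa_\tau\big)\E\,\XX .$$
If the lifts lie in the strip $0<\Im\,z<\Im\,\tau$, then
$$\int_0^1\E\,A_\bb(\xi)\XX\,\dd\xi=2\pi i\,\pa_\tau\E\,\XX .$$
\end{mainthm}

Theorem~\ref{main: Ward} is proved in Section~\ref{s: Ward}.
Theorem~\ref{main: EO}, which is not needed for it, is proved in Section~\ref{s: EO}.

\section{Gaussian free field and its OPE family}\label{s: fields}

This section recalls the objects of \cite{KM17}.
We write all of them in terms of one Green's function, so that no theta functions or Abelian differentials are needed.

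\subsection{Green's function and Coulomb gas correlation functions}
Let $\rho$ be a conformal metric on $M$ of constant curvature and area one, and let $\ell=\log\rho$.
By the Gauss--Bonnet formula, $\pa\bp\ell=-\pi\chi\rho$.
Let $g$ be Green's function of $\rho$ (see e.g.\ \cite[Chapter~II]{Lang}).
It is symmetric, smooth off the diagonal, and satisfies $\pa\bp g(\cdot,w)=-\pi(\delta_w-\rho)$.
In each chart,
$$r(z,w)=g(z,w)+\log|z-w|^2$$
is smooth across the diagonal.
Under a transition map $\tilde z=h(z)$,
\begin{equation}\label{eq: laws}
\ell=\tilde\ell\circ h+\log|h'|^2,\qquad
r(z,w)=\tilde r(h(z),h(w))-\log\Big|\frac{h(z)-h(w)}{z-w}\Big|^2 .
\end{equation}

A \emph{divisor} $\bs=\sum\sigma_j\cdot z_j$ assigns complex charges to finitely many points.
It is \emph{neutral} if $\sum\sigma_j=0$.
Given a chart at each point, set
$$\langle\bs,\bs'\rangle=\sum_{j,k}\sigma_j\sigma_k'\,g(z_j,z_k'),\qquad\text{where } g(z,z) \text{ is read as } r(z,z).$$
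For a background charge $\bs$ define
\begin{equation}\label{eq: C}
u_\bs=\sum_j\sigma_j\,g(\cdot,z_j)+b\ell,\qquad
\CC[\bs]=\exp\Big(-\frac12\langle\bs,\bs\rangle-b\sum_j\sigma_j\ell(z_j)\Big).
\end{equation}
Since $\sum\sigma_j=b\chi$, we have $\pa\bp u_\bs=-\pi\sum\sigma_j\delta_{z_j}$.
By \eqref{eq: laws}, the \emph{Coulomb gas correlation function} $\CC[\bs]$ is a differential of dimensions $(\lambda_j,\lambda_j)$ at $z_j$: a change of chart at $z_j$ produces the factor $|h'(z_j)|^{2\lambda_j}$, where
$$\lambda_j=\tfrac12\sigma_j^2-b\sigma_j .$$

\subsection{Exponentials and the Virasoro field}
The Gaussian free field consists of the centered functionals $\Phi[\ba]=\sum\alpha_j\Phi(z_j)$, $\ba$ neutral, with $\E\,\Phi[\ba]\Phi[\ba']=\langle\ba,\ba'\rangle$ for disjoint supports.
Fock space functionals are linear combinations of Wick products ($\odot$) of these functionals, their derivatives, and their Wick exponentials.
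The points involved are the \emph{nodes}.
Products of functionals with disjoint sets of nodes are defined by Wick's formula.
Limits, derivatives, and expansions are taken within correlations with an arbitrary functional whose nodes lie elsewhere.

We use Wick's formula in two forms. First,
\begin{equation}\label{eq: Wick}
\ee^{\odot i\Phi[\ba]}\,\ee^{\odot i\Phi[\ba']}=\ee^{-\langle\ba,\ba'\rangle}\,\ee^{\odot i\Phi[\ba+\ba']}.
\end{equation}
Second, we have the \emph{shift rule}: $\E\,\ee^{\odot i\Phi[\ba]}\YY$ is obtained from a functional $\YY$ by replacing $\Phi$ with the function $i\sum\alpha_jg(\cdot,z_j)$ and $\odot$ with the ordinary product.

Fix the background charge $\bb$.
The modified field and its current are $\Phi_\bb=\Phi+iu_\bb$ and $J_\bb=\pa\Phi_\bb$.
The puncture operator is $\PP_\bb=\CC[\bb]$.
For a neutral divisor $\ba$, the \emph{OPE exponential} is
\begin{equation}\label{eq: O}
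\OO_\bb[\ba]=\ee^{-\sum\alpha_ju_\bb(z_j)-\frac12\langle\ba,\ba\rangle}\,\ee^{\odot i\Phi[\ba]}
=\frac{\CC[\bb+\ba]}{\CC[\bb]}\,\ee^{\odot i\Phi[\ba]} .
\end{equation}
The second equality is the expansion of $\langle\bb+\ba,\bb+\ba\rangle$.

\begin{rmk*}
These are the objects of \cite{KM17}.
There the modification is specified by its transformation law and its $\pa\bp$-derivative.
These agree with those of $iu_\bb$, so the difference is a harmonic function on $M$, hence a constant, which drops out of $\Phi_\bb[\ba]$.
The puncture operator is defined there as $\E\,\OO_{\bb_*}[\bb-\bb_*]$ for a fixed reference charge $\bb_*$.
By \eqref{eq: O} this is $\CC[\bb]/\CC[\bb_*]$, and the constant denominator cancels in Theorem~\ref{main: Ward}.
\end{rmk*}

The Virasoro field is $T_\bb=-\frac12J_\bb*J_\bb+ib\,\pa J_\bb$, where $J_\bb*J_\bb(z)$ is the constant term, as $w\to z$, of
$$J_\bb(w)J_\bb(z)=-\frac1{(w-z)^2}+\pa_w\pa_zr(w,z)+J_\bb(w)\odot J_\bb(z).$$
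Hence $T_\bb=-\frac12J_\bb\odot J_\bb+ib\,\pa J_\bb+S$ with $S(z)=-\frac12\pa_w\pa_zr(w,z)|_{w=z}$.
The shift rule turns $J_\bb$ into $i\pa u_{\bb+\ba}$, and therefore
\begin{equation}\label{eq: TO}
\PP_\bb\,\E\,T_\bb(\xi)\OO_\bb[\ba]=t_{\bb+\ba}(\xi)\,\CC[\bb+\ba],\qquad
t_\bs:=\tfrac12(\pa u_\bs)^2-b\,\pa^2u_\bs+S .
\end{equation}

\subsection{Extended OPE family and Lie derivatives}
A field takes a value for each choice of charts at its nodes, and the operations below are performed chart by chart.

\begin{def*}
The \emph{strings} of $\FF_\bb$ are obtained from the fields $\Phi_\bb[\ba]$ and $\OO_\bb[\ba]$, with $\ba$ neutral and supported off the punctures, by finitely many of the following operations:
\begin{itemize}
\item[(a)] linear combinations over $\C$, and products of strings with disjoint sets of nodes;
\item[(b)] the derivatives $\pa$ and $\bp$ at a node which is not a puncture;
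\item[(c)] letting such a node $p$ approach a node or a puncture $p'$, expanding asymptotically in the functions
\begin{equation}\label{eq: monomials}
|x|^{2s}x^m\bar x^n\log^l|x|,\qquad x=p-p'\quad(s\in\C,\ \ m,n\in\Z,\ \ l\in\Z_{\ge0}),
\end{equation}
and taking any coefficient. Several disjoint pairs $p,p'$ may be merged at once.
\end{itemize}
\end{def*}

The existence of the expansions in (c) is part of Lemma~\ref{lem: jets}.
Operation (c) produces all OPE products $X*_nY$, logarithmic ones such as $\Phi_\bb[\ba]*\Phi_\bb[\ba]$, the rooted fields $X_1*(\cdots*(X_n*1_q)\cdots)$ at a puncture $q$, and the exponentials with nodes at the punctures.
A node on which a field does not depend, like $z_0$ in $J_\bb(z)=\pa_z\Phi_\bb[1\cdot z-1\cdot z_0]$, may be placed anywhere, and we keep it away from all other marked points.

Let $v$ be holomorphic near the nodes and punctures, and let $\psi_\ve$ be its flow for small complex $\ve$.
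Given a correlation function $F$, let $F_\ve$ be its value \emph{at the same coordinates} when every chart $\phi$ is replaced by $\phi\circ\psi_{-\ve}$.
Then $\LL_v^+=\frac12(\LL_v-i\LL_{iv})$ is given by the Wirtinger derivative
\begin{equation}\label{eq: Lie}
\LL_v^+F=\pa_\ve F_\ve\big|_{\ve=0}.
\end{equation}
For instance, the transformation law of $\CC[\bs]$ gives
\begin{equation}\label{eq: Lie C}
\LL_v^+\log\CC[\bs]=\sum_j\big(v(z_j)\,\pa_j\log\CC[\bs]+\lambda_jv'(z_j)\big),
\end{equation}
and shows that this sum is independent of the charts.

\section{Ward identity}\label{s: Ward}

We first prove the identity for the empty string and an arbitrary background charge.
We then construct a generating function for $\FF_\bb$ and combine the two facts.

\subsection{The empty string}

\begin{lem}\label{lem: gas}
Let $\bs=\sum\sigma_j\cdot z_j$ be a background charge at distinct points, none of which is a pole of $v$. Then, in any projective atlas,
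$$-\sum_k\Res_{\xi_k}(v\,t_\bs)=\LL_v^+\log\CC[\bs].$$
\end{lem}

\begin{proof}
Since $\pa_w\bp_wr(w,z)=\pi\rho(w)$ does not depend on $z$, the symmetric kernel $\pa_w\pa_zr$ is holomorphic in both variables.
So $S$ is holomorphic, and $t_\bs$ is holomorphic off the points $z_j$.
By \eqref{eq: laws}, $\frac12(\pa u_\bs)^2-b\,\pa^2u_\bs$ and $S$ transform as quadratic differentials up to the terms $-b^2\{h,z\}$ and $\frac1{12}\{h,z\}$, where $\{h,z\}$ is the Schwarzian derivative.
Thus $v\,t_\bs$ is a $1$-differential in a projective atlas.

Near $z_j$, write $u_\bs(\xi)=-\sigma_j\log|\xi-z_j|^2+H_j(\xi)$ with the harmonic function
$$H_j(\xi)=\sigma_j\,r(\xi,z_j)+\sum_{k\ne j}\sigma_k\,g(\xi,z_k)+b\ell(\xi).$$
Differentiating \eqref{eq: C} and using the symmetry of $g$ and $r$, we get $\pa_j\log\CC[\bs]=-\sigma_j\,\pa H_j(z_j)$.
Substituting $\pa u_\bs=-\sigma_j/(\xi-z_j)+\pa H_j$ into $t_\bs$ now gives
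\begin{equation}\label{eq: Laurent}
t_\bs(\xi)=\frac{\lambda_j}{(\xi-z_j)^2}+\frac{\pa_j\log\CC[\bs]}{\xi-z_j}+O(1).
\end{equation}
So the residue of $v\,t_\bs$ at $z_j$ is the $j$th term of \eqref{eq: Lie C}.
The lemma follows because the residues of $v\,t_\bs$ on $M$ add up to zero.
\end{proof}

\begin{rmk*}
The same transformation laws give $T_\bb=(h')^2\,\tilde T_\bb\circ h+\frac c{12}\{h,z\}$.
Hence using an arbitrary chart at $\xi_k$ adds the constant $-\frac c{12}\Res_{\xi_k}(v\,\{h,z\})$ to $W_v^+$, where $h$ is the transition map to a projective chart.
With this correction, Theorem~\ref{main: Ward} holds in all charts.
The charts at the nodes and punctures are arbitrary in any case.
\end{rmk*}

\subsection{A generating function for the OPE family}
Surround the nodes and punctures by disjoint coordinate discs, one disc for each point.
Take variable points $z_1,\dots,z_N$, each confined to the disc of a prescribed node, and variable charges $\alpha_j$ with $\sum\alpha_j=0$.
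Several points may share a disc.
Put $\ba=\sum\alpha_j\cdot z_j$ and
\begin{equation}\label{eq: N}
\NN=\Delta^{-1}\,\OO_\bb[\ba],\qquad \Delta=\prod|w-w'|^{2\sigma\sigma'} .
\end{equation}
The product runs over the unordered pairs of entries $(w,\sigma),(w',\sigma')$ of the list $(z_j,\alpha_j)$, $(q_k,\beta_k)$ which belong to the same disc, and $w-w'$ is computed in the coordinate of that disc.

Dividing $\CC[\bb+\ba]$ by $\Delta$ just replaces $g$ by $r$ in \eqref{eq: C} for these pairs.
Therefore $\NN$ extends smoothly to all positions of the $z_j$ in their discs, even when they meet each other or a puncture, and it is entire in the charges.
By \eqref{eq: laws}, the function $(\PP_\bb\,\E\,\NN)_\ve$ is jointly smooth in $\ve$, the coordinates, and the charges.

By a \emph{jet} we mean the value of $D\NN$ when the charges take prescribed values and every $z_j$ is put at its node.
Here $D$ is a differential operator with constant coefficients in the variables $z_j,\bar z_j$ and in the charges, the latter being differentiated along the hyperplane $\sum\alpha_j=0$.

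\begin{lem}\label{lem: jets}
Every string in $\FF_\bb$ is a finite sum of jets.
The operators $D$, the prescribed charges, and the assignment of points to nodes depend only on the expression defining the string and on the numbers $\beta_k$.
In particular, they are the same in all charts.
\end{lem}

\begin{proof}
With one point at each node, none of them a puncture, we have $\NN=\OO_\bb[\ba]$.
Also $\Phi_\bb[\ba]=-i\,\pa_s\OO_\bb[s\ba]|_{s=0}$.
So the generators are jets, and it remains to apply the three operations to jets.

(a) By \eqref{eq: Wick} and \eqref{eq: O}, $\OO_\bb[\ba]\,\OO_\bb[\ba']=\OO_\bb[\ba+\ba']$ for disjoint supports.
Thus the product of two generating functions with disjoint sets of nodes is the generating function of the combined list of points, restricted to a subspace of the charges.
A product of jets is then a jet.

(b) The derivative $\pa$ at a node composes $D$ with $\sum\pa_{z_j}$, summed over the points assigned to that node.
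The same holds for $\bp$.

(c) Use one chart for $p$ and $p'$, and let $\NN'$ be the generating function in which their two discs are replaced by a single one.
By \eqref{eq: N},
\begin{equation}\label{eq: merge}
\NN=K\NN',\qquad K=\prod|w-w'|^{2\sigma\sigma'},
\end{equation}
where $(w,\sigma)$ runs over the entries in the disc of $p$ and $(w',\sigma')$ over those in the disc of $p'$.
Apply $D$ by Leibniz's rule, and evaluate at the prescribed charges with all $w=p$ and all $w'=p'$.
Each derivative of $K$ becomes a finite combination of the functions \eqref{eq: monomials}, with coefficients depending only on the charges.
Each derivative of $\NN'$ becomes a smooth function of $x=p-p'$, whose Taylor coefficients at $x=0$ are jets of $\NN'$.
Hence the expansion exists, and each of its coefficients is a finite sum of jets.
If several pairs are merged, there is one factor $K$ for each pair and the argument is unchanged.

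No step depends on the charts, on the positions of the nodes and punctures, or on $M$.
\end{proof}

\begin{eg*}
Let $z$ be near the puncture $q_k$ and let $\ba=s\cdot z-s\cdot z_0$.
Then $\OO_\bb[\ba]=|z-q_k|^{2s\beta_k}\NN'$.
Applying $-i\,\pa_z\pa_s$ at $s=0$, we find
$$J_\bb(z)=-\frac{i\beta_k}{z-q_k}-i\,\pa_z\pa_s\NN'\big|_{s=0}.$$
The rooted current $J_\bb*1_{q_k}$ is the last term at $z=q_k$.
\end{eg*}

\begin{rmk*}
Formula \eqref{eq: merge} also reconciles \eqref{eq: O} with the power series used as the definition in \cite{KM17}.
Let $\ba'$ carry the same charges as $\ba$ at points $z_j'\to z_j$.
Then $\OO_\bb[s'\ba']\,\OO_\bb[s\ba]=K\NN'$, where $K=\prod|z_j'-z_j|^{2ss'\alpha_j^2}$ and $\NN'\to\OO_\bb[(s+s')\ba]$.
At $s=s'=0$, derivatives of $K$ in $s,s'$ contribute only logarithmic terms.
Taking constant terms, we get $(i\Phi_\bb[\ba])^{*n}=\pa_s^n\OO_\bb[s\ba]|_{s=0}$ by induction, so $\OO_\bb[\ba]=\sum_n(i\Phi_\bb[\ba])^{*n}/n!$.
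\end{rmk*}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main: Ward}]
By Lemma~\ref{lem: jets}, we may assume that $\XX$ is a jet, given by the same operator $D$ and the same charges in all charts.
Choose the discs and the contours around the poles of $v$ so small that they are all separated.

Suppose first that the points $z_j,q_k$ are distinct.
By \eqref{eq: TO} and Lemma~\ref{lem: gas} with $\bs=\bb+\ba$,
$$\PP_\bb\,\E\,W_v^+\OO_\bb[\ba]=\LL_v^+\CC[\bb+\ba]=\LL_v^+\big(\PP_\bb\,\E\,\OO_\bb[\ba]\big).$$
The factor $\Delta$ is a function of the coordinates and charges alone, so it does not depend on $\ve$ in \eqref{eq: Lie}.
Dividing by it, we obtain
\begin{equation}\label{eq: Ward N}
\PP_\bb\,\E\,W_v^+\NN=\LL_v^+\big(\PP_\bb\,\E\,\NN\big).
\end{equation}
Both sides are smooth, so \eqref{eq: Ward N} holds for all positions of the $z_j$ in their discs.

Now apply $D$.
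It commutes with $\PP_\bb$, which involves neither $z_j$ nor $\alpha_j$.
By smoothness it also commutes with the contour integrals and with $\pa_\ve$.
Evaluating at the nodes and at the prescribed charges gives
$\PP_\bb\,\E\,W_v^+\XX=\LL_v^+(\PP_\bb\,\E\,\XX)$.
\end{proof}

By Leibniz's rule and the case $\XX=1$, the theorem can be rewritten as
\begin{equation}\label{eq: Ward eq}
\E\,W_v^+\XX=\E\,W_v^+\;\E\,\XX+\LL_v^+\E\,\XX .
\end{equation}
Particular vector fields turn this into Ward's equations.

\subsubsec{The genus zero case}
For $v(z)=1/(\xi-z)$ we have $W_v^+=T_\bb(\xi)$.

\subsubsec{The genus one case}
For $v(z)=\zeta(\xi-z)-\zeta(\xi_0-z)+\mathrm{const}$ we have $W_v^+=T_\bb(\xi)-T_\bb(\xi_0)$, and for $v(z)=-\wp(\xi-z)$ we have $W_v^+=\pa T_\bb(\xi)$.
In these two cases \eqref{eq: Ward eq} is \cite[Theorem~D]{KM17}.

\section{Eguchi--Ooguri equations}\label{s: EO}

In this section $M=\C/(\Z+\tau\Z)$, so background charges are neutral and $\ell$ is constant in the flat coordinate.
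Once more it is enough to treat the empty string.

Let $\theta$ be the odd Jacobi theta function with simple zeros on $\Z+\tau\Z$, and let $f=\theta'/\theta$.
We need the following classical facts \cite[Chapters~XX--XXI]{WW}:
\begin{gather*}
f(z+1)=f(z),\qquad f(z+\tau)=f(z)-2\pi i,\qquad 4\pi i\,\pa_\tau\theta=\theta'',\\
f(z)=\zeta(z)-2\eta_1z=\frac1z-2\eta_1z+O(z^3),\qquad \theta'''(0)=-6\eta_1\theta'(0).
\end{gather*}
Up to an additive constant, which cancels by neutrality,
$$g(z,w)=-\log|\theta(z-w)|^2+2\pi\,\frac{(\Im(z-w))^2}{\Im\,\tau}.$$

\begin{lem}\label{lem: torus}
For a neutral divisor $\bs$ at distinct points $z_j$ of the torus,
$$t_\bs(\xi)-S=\big(\LL_{v_\xi}^++2\pi i\,\pa_\tau\big)\log\CC[\bs].$$
If $0<\Im\,z_j<\Im\,\tau$ for all $j$, then $\int_0^1(t_\bs(\xi)-S)\,\dd\xi=2\pi i\,\pa_\tau\log\CC[\bs]$.
\end{lem}

\begin{proof}
Translation invariance gives $\sum\pa_j\log\CC[\bs]=0$.
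Since $v_\xi(z)=f(\xi-z)+2\eta_1\xi$, formula \eqref{eq: Lie C} becomes
\begin{equation}\label{eq: Lie torus}
\LL_{v_\xi}^+\log\CC[\bs]=\sum_j\big(f(\xi-z_j)\,\pa_j\log\CC[\bs]-\lambda_jf'(\xi-z_j)\big).
\end{equation}
This is an elliptic function of $\xi$ with the principal parts \eqref{eq: Laurent}.
Hence
$$d=t_\bs(\xi)-S-\LL_{v_\xi}^+\log\CC[\bs]$$
does not depend on $\xi$.
It does not depend on $b$ either, because $\pa^2u_\bs(\xi)=-\sum\sigma_jf'(\xi-z_j)$.
So we may set $b=0$.
Then $d$ and $2\pi i\,\pa_\tau\log\CC[\bs]$ are quadratic forms on the hyperplane $\sum\sigma_j=0$, and by polarization it suffices to compare them for $\bs=1\cdot p-1\cdot q$.

Put $w=p-q$ and $y=2\pi i\,\Im\,w/\Im\,\tau$. Then
$$\pa u_\bs(\xi)=-f(\xi-p)+f(\xi-q)+y,\qquad
\log\CC[\bs]=\log\Big|\frac{\theta'(0)}{\theta(w)}\Big|^2+2\pi\,\frac{(\Im\,w)^2}{\Im\,\tau},$$
and $\pa_q\log\CC[\bs]=-\pa_p\log\CC[\bs]=f(w)+y$.
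We compute $d$ from the constant terms of the Laurent series of $\frac12(\pa u_\bs)^2$ and of \eqref{eq: Lie torus} at $\xi=p$.
With $f$ and $f'$ evaluated at $w$,
$$d=\Big(\frac{(f+y)^2}2-2\eta_1-f'\Big)-\Big((f+y)f+\eta_1-\frac{f'}2\Big)
=\frac{y^2}2-\frac{\theta''(w)}{2\theta(w)}-3\eta_1 .$$
By the heat equation for $\theta$, the right-hand side equals $2\pi i\,\pa_\tau\log\CC[\bs]$.
This proves the first formula.

For $z$ in the strip, $\int_0^1f'(\xi-z)\,\dd\xi=0$, and so $\int_0^1f(\xi-z)\,\dd\xi$ does not depend on $z$.
Thus \eqref{eq: Lie torus} has integral zero over $[0,1]$, which gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main: EO}]
We may assume that $\XX$ is a jet.
Take $\bs=\bb+\ba$ in Lemma~\ref{lem: torus}, multiply by $\Delta^{-1}\CC[\bs]$, and use \eqref{eq: TO}.
Then extend by continuity and apply $D$, as in the proof of Theorem~\ref{main: Ward}.
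All functions involved are smooth in $\tau$, and neither $\Delta$ nor $D$ depends on $\tau$.
We obtain
\begin{align*}
\PP_\bb\,\E\,(T_\bb(\xi)-S)\XX&=\big(\LL_{v_\xi}^++2\pi i\,\pa_\tau\big)\big(\PP_\bb\,\E\,\XX\big),\\
\PP_\bb\int_0^1\E\,(T_\bb(\xi)-S)\XX\,\dd\xi&=2\pi i\,\pa_\tau\big(\PP_\bb\,\E\,\XX\big),
\end{align*}
the second for lifts in the strip.
From each identity subtract $\E\,\XX$ times its special case $\XX=1$.
Leibniz's rule and division by $\PP_\bb$ give the two assertions.
\end{proof}

\end{document}
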